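# Brieskorn's theorem for complex reflection groups, and modular forms of weight 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Weyl group of type ADE, the quotient map $V\to V/W$ is inverted by the periods of a family of surfaces whose coefficients are basic invariants. We determine which irreducible complex reflection groups of rank at least 3 admit such a family: all except $G_{24}$ and $G_{27}$. We then solve Nagano's problem on $G_{34}$. His modular forms are the basic invariants of $G_{34}$ evaluated at six forms of weight $1/3$, which are cube roots of explicit Borcherds products.

## 1. Introduction

### 1.1 Previous work

Brieskorn [Br] identified the base of the miniversal deformation of an ADE surface singularity with $V/W$. Looijenga [Lo] showed that the periods of a 2-form invert the quotient map. Arnold asked for the role of complex reflection groups in singularity theory [Ar, Problem 1974-5]. The best results I know in rank at least 3 are these.

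- Goryunov [Go], Goryunov–Baines [GB] and Slodowy [Sl] obtained $G(m,1,n)$, $G(2m,2,n)$, $G_{25}$, $G_{26}$, $G_{31}$ and $G_{32}$ from simple singularities with cyclic symmetry.
- The discriminants of $G_{23}=W(H_3)$ and $G_{30}=W(H_4)$ occur in subfamilies of the deformations of $D_6$ and $E_8$, whose vanishing homology has twice the required rank; see Shcherbak [Sh].
- Elkies [El] presented an "excellent family" of elliptic K3 surfaces, in Shioda's sense, for $G_{33}$.
- Sekiguchi [Se1, Se2] found by computer that the discriminants of $G_{33}$ and $G_{34}$ divide those of certain families of rational surfaces. For $G_{34}$ he calls this a first step towards Arnold's problem.

In the opposite direction, one can start from $W$ and construct flat structures and superpotentials on $V/W$; see [AL].

Nagano [Na] found a free algebra of meromorphic modular forms of weights $2,4,6,8,10,14$, one third of the degrees of $G_{34}$. He asked for an expression of these forms through the invariants of $G_{34}$ and explicit special functions. He also asked for a principle, like Brieskorn's, explaining why reflection groups govern his K3 families. Wang and Williams [WW] placed his algebra in a list of 147 free algebras of integral weight.

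### 1.2 Results

**Definition.** Let $W\subset GL(V)$ be a finite reflection group with degrees $d_1,\dots,d_n$. A *Brieskorn family* for $W$ consists of affine surfaces
$$X_u=\{F_1=\dots=F_c=0\}\subset\mathbb C^{c+2},\qquad u\in\mathbb C^n,$$
a finite cyclic group of diagonal matrices preserving every $X_u$, and a form $\omega=\operatorname{Res}\big(x^a\,dx/F_1\cdots F_c\big)$, $a\in\mathbb Z_{\ge0}^{c+2}$, transforming by a character $\chi$ of that group. We require:

1. The $F_j$ are quasi-homogeneous for positive weights, with $u_i$ of weight $d_i$. Each $u_i$ is the coefficient of exactly one monomial of one $F_j$. The other nonzero coefficients are constants, and rescaling the variables and equations can give them arbitrary nonzero values.
2. The general $X_u$ is smooth, and $\dim H^2(X_u,\mathbb C)_\chi=n$.
3. For some identification $H^2(X_u,\mathbb C)_\chi\cong V$ and some system of basic invariants $\pi:V\to\mathbb C^n$, the multivalued period map $P(u)=[\omega]$ satisfies $\pi\circ P=\mathrm{id}$.

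The monodromy group on the $\chi$-part is then $W$. The ADE families are Brieskorn families with trivial symmetry group.

**Theorem A.** *An irreducible complex reflection group of rank at least 3 has a Brieskorn family if and only if it is neither $G_{24}$ nor $G_{27}$.*

The main part of the existence statement is the next theorem. In its table, the subscript of a parameter is its weight.

**Theorem B.** *Let $\sigma(x,y)=(\zeta x,\zeta^{-1}y)$ with $\zeta=e^{2\pi i/m}$, the other variables being fixed, and let $\chi(\sigma)=\zeta$. The following are Brieskorn families. The form is $\omega=x\,dx\wedge dy/z$ in the first four rows and $\omega=dx\wedge dt/z$ in the last.*

| $W$ | $m$ | weights of $x,y,z$ | $X_u$ |
|---|---|---|---|
| $G_{23}$ | 5 | 2, 2, 5 | $z^2=x^5+y^5+u_2x^2y^2+u_6xy+u_{10}$ |
| $G_{29}$ | 4 | 3, 5, 10 | $z^2=y^4+x^5y+u_4x^2y^2+u_8x^4+u_{12}xy+u_{20}$ |
| $G_{33}$ | 3 | 2, 6, 9 | $z^2=y^3+(u_4x^4+u_{10}x)y+x^9+u_6x^6+u_{12}x^3+u_{18}$ |
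| $G_{34}$ | 3 | 4, 14, 21 | $z^2=y^3+(x^7+u_{12}x^4+u_{24}x)y+u_6x^9+u_{18}x^6+u_{30}x^3+u_{42}$ |
| $G_{30}$ | 5 | 6, 6, 15; $t$: 10 | $z^2=x^5+y^5+t^3+u_{20}t+u_{30},\quad xy=u_2t+u_{12}$ |

The first four rows are the symmetric, lower-order parts of the miniversal deformations of the non-simple singularities $N_{16}$, $W_{17}$, $J_{3,0}$ and $E_{19}$. The $G_{33}$ equation should be credited to Elkies; for that row I claim only the proof by periods.

For the third theorem, let $L=U^{\oplus2}\oplus A_2(-1)\oplus A_1(-1)$ and $G=O^+(L)$. Let $\mathcal A$ be a component of
$$\{\xi\in L\otimes\mathbb C:(\xi,\xi)=0,\ (\xi,\bar\xi)>0\}.$$
A root $\delta\in L$, meaning $\delta^2=-2$, is *special* if $(\delta,L)=2\mathbb Z$, and *ordinary* otherwise. Let $\mathcal A^\circ\subset\mathcal A$ be the complement of the hyperplanes orthogonal to special roots. Nagano's forms are $G$-invariant functions $a_2,a_4,a_6,a_8,a_{10},a_{14}$ on $\mathcal A^\circ$. Put
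$$E=L/(L\cap3L^\vee)\cong\mathbb F_3^6,\qquad Q(\gamma)=\gamma^2/2\bmod3,\qquad\Gamma=\ker(G\to O(E)).$$

**Theorem C.** *Let $W=G_{34}$. There is a connected étale triple cover $Y\to\mathcal A^\circ$, to which $\Gamma$ lifts, with the following properties.*

1. *The algebra of $\Gamma$-invariant holomorphic functions on $Y$ with weights in $\frac13\mathbb Z$ is a polynomial ring $\mathbb C[\theta_1,\dots,\theta_6]=\mathbb C[V]$. Each $\theta_i$ has weight $\frac13$.*
2. *We have $G/\Gamma\cong W/\mu_3$ and $a_k=I_{3k}(\theta)$, where $I_6,\dots,I_{42}$ are the basic invariants given by Theorem B.*
3. *The 126 mirrors of $W$ correspond to the pairs $\pm r\in E$ with $Q(r)=-1$. They have linear equations $\ell_r$ such that*
$$\ell_r(\theta)^3=\Psi_r,$$
*where $\Psi_r$ is the weight-one Borcherds product with the explicit input (5.2).*

To my knowledge, Theorem A, Theorem C and the rows of Theorem B other than $G_{33}$ are new. The negative part of Theorem A concerns families as defined above; it does not exclude other geometric realizations of $G_{24}$ and $G_{27}$. Rank two, the subject of Schwarz's classical theory, is not treated. Standard data on reflection groups are taken from [LT, OT].

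## 2. A criterion

**Lemma 1.** *Give $B=\mathbb C^n$ positive integer weights $d_i$. Let $D\subset B$ be a quasi-homogeneous hypersurface, and let $\Delta$ be a reduced equation of some of its components. Let $P$ be a multivalued holomorphic map from $B\setminus D$ to an $n$-dimensional space $V$, homogeneous of weight 1, with finite monodromy group $W\subset GL(V)$. Assume:*

*(a) $P$ is an immersion at some point.*

*(b) Near a general point of each component of $\{\Delta=0\}$, we have $P=P_0+\sqrt\Delta\,P_1$ with $P_0,P_1$ holomorphic. Near a general point of each other component of $D$, $P$ is holomorphic.*

*(c) $\operatorname{wt}\Delta\le2\sum(d_i-1)$.*

*Then $P$ induces an isomorphism $B\cong V/W$. Moreover, $W$ is a reflection group with degrees $d_i$ and discriminant $\Delta$.*

*Proof.* The Jacobian determinant $J$ of $P$ has weight $-\sum(d_i-1)$. Along $\Delta=0$, the polar part of $dP$ is $P_1\,d\Delta/(2\sqrt\Delta)$, which has rank at most one. So $J^2\Delta$ is locally bounded outside codimension two. Hence $(J^2\Delta)^{|W|}$ is an entire function of weight at most 0. By (a) it is a nonzero constant.

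Let $\tilde B=\operatorname{Spec}R\to B$ be the connected normal finite $W$-cover defined by the monodromy. The image of any branch of $P$ spans $V$, and $J$ is unbounded along $\Delta=0$. So by (b), the cover has ramification index 2 along $\Delta=0$ and index 1 along all other divisors.

The monodromy along the loop $s\mapsto e^{2\pi is}\cdot u$ fixes $P$ and is therefore trivial. Thus the $\mathbb C^*$-action lifts, and $R$ is nonnegatively graded with $R_0=\mathbb C$. The coordinates $p_j$ of $P$ lie in $R_1$, because the symmetric functions of their branches are polynomials.

Since $J$ is a constant multiple of $\Delta^{-1/2}$, the map $P:\tilde B\to V$ is étale in codimension one. By normality, the vector fields $\partial/\partial p_j$ extend to derivations of $R$ of degree $-1$. For $g\in R_k$, Euler's identity reads
$$kg=\sum_j p_j\,\partial g/\partial p_j.$$
Induction on $k$ gives $R=\mathbb C[p_1,\dots,p_n]$. So $\tilde B=V$ and $B=V/W$. The rest follows from the Chevalley–Shephard–Todd theorem. ∎

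## 3. Proof of Theorem B

Condition 1 of the definition is clear from the table. Write $X_u$ as $z^2=h_u(x,y)$. Let $d$ be the weight of $h_u$, and let $u'$ denote the parameters other than $u_d$.

For $G_{30}$ we assume $u_2\ne0$ until Step 5 and eliminate $t$. Then $h_u=x^5+y^5+C(xy)$, where $C$ is an arbitrary polynomial of degree 3. For $G_{23}$, $h_u$ has the same form with $\deg C\le2$.

Let $D$ be the locus of singular fibres, together with $\{u_2=0\}$ for $G_{30}$. In every row $\omega$ has weight 1, so $P$ has weight 1. We verify the hypotheses of Lemma 1.

**Step 1: the discriminant.** For general $u'$, the function $h_u$ is Morse. Indeed, the critical point at the origin is nondegenerate when the coefficient of $xy$ is nonzero. The other critical points are handled as follows.

- For $G_{29},G_{33},G_{34}$, none lies on $x=0$. On $\{x\ne0\}/\sigma$, the functions $x^m$ and $xy$ are coordinates and have free coefficients. Sard's theorem applies.
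- For $G_{23},G_{30}$, we have $xh_x-yh_y=5(x^5-y^5)$. So each orbit has exactly one point with $x=y\neq0$. There the Hessian is nondegenerate along $xy=\text{const}$, and by symmetry this direction is orthogonal to the diagonal. On the diagonal, $h_u=2x^5+C(x^2)$ has a free coefficient of $x^2$. Sard's theorem applies again.

Let $\Delta$ be the reduced equation of the closure of the set of $u$ for which $X_u$ has a singular point other than the origin.

In the first four rows, the Milnor numbers of $h_0$ are $16,17,16,19$. Each equals $1+mn$, so there are $n$ free critical orbits. The product of their critical values is a polynomial of weight $nd$ divisible by $\Delta$. The conditions for a singular point at a given position can be solved for the coefficients of $1,xy,x^m$ (of $1,xy$ for $G_{23}$). Hence $\Delta$ is irreducible.

For $G_{30}$, the free critical orbits are the solutions with $x\neq0$ of
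$$x^2=u_2t+u_{12},\qquad3t^2+5u_2x^3+u_{20}=0.$$
The terms of highest weight in $x,t$ are $x^2$ and $3t^2$, so this system is finite flat of degree 4 over $\mathbb C^4$. The norm of the critical value $2x^5+t^3+u_{20}t+u_{30}$ has weight $nd=120$ and is divisible by $\Delta$. Solving for $u_{12},u_{20},u_{30}$ shows that $\Delta$ is irreducible.

In the order of the table, both $nd$ and $2\sum(d_i-1)$ equal $30,80,90,252,120$. This proves (c).

**Step 2: rank and finiteness.** In the first four rows, the smooth fibres form a fibre bundle whose fibre is the Milnor fibre of $z^2-h_0$. We use Steenbrink's description [St]. As $x^ay^b$ runs over a monomial basis of the Milnor algebra, the forms $x^ay^b\,dx\wedge dy/z$ give a basis of $H^2$. Their weights $w$ are symmetric under $w\mapsto d-w$. The intersection form is negative definite on the span of those with $0<w<d$.

| $W$ | basis of the Milnor algebra | its $\chi$-part |
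|---|---|---|
| $G_{23}$ | $x^ay^b$, $a,b\le3$ | $x\cdot\{1,xy,x^2y^2\}$ |
| $G_{29}$ | $x^a$, $a\le8$; $x^ay,x^ay^2$, $a\le3$ | $x\cdot\{1,xy,x^4,x^2y^2\}$ |
| $G_{33}$ | $x^a,x^ay$, $a\le7$ | $x\cdot\{1,x^3,x^6,xy,x^4y\}$ |
| $G_{34}$ | $x^a$, $a\le12$; $x^ay$, $a\le5$ | $x\cdot\{1,x^3,x^6,x^9,xy,x^4y\}$ |

Thus the $n$ classes $[\varphi_i\omega]$ form a basis of the $\chi$-part, where $\varphi_i$ is the monomial with coefficient $u_i$.

Every basis form except $dx\wedge dy/z$ has weight at least $\operatorname{wt}\omega=1$. So only the monomial 1 and the socle monomial give weights outside $(0,d)$. Both are $\sigma$-invariant. Hence the lattice $\ker(1+\sigma+\dots+\sigma^{m-1})$ is negative definite. Monodromy preserves this lattice, so it is finite on the $\chi$-part.

For $G_{30}$, the projective sextic $h_u=0$ is smooth at its two points at infinity. So a smooth $X_u$ is the complement, in a K3 double plane $\bar X_u$, of the curve $z^2=u_2^{-3}x^3y^3$. This curve is homeomorphic to a sphere, so $H^2(X_u)_\chi\cong H^2(\bar X_u)_\chi$. The automorphism $\sigma$ is symplectic of order 5. By Nikulin [Ni], its coinvariant lattice is negative definite of rank 16. Hence the $\chi$-part has dimension 4 and finite monodromy.

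**Step 3: nodal fibres.** Apart from $\{u_2=0\}$ for $G_{30}$, every component of $D$ dominates the $u'$-space. At a general point of such a component, $X_u$ has only nodes, and their critical values are local equations of $D$. After a double base change branched along $D$, the nodes have a simultaneous crepant resolution, on which $\omega$ is holomorphic. So $P$ is holomorphic on the double cover.

If the component is not $\{\Delta=0\}$, the only node is the origin. There $\sigma$ acts through the connected group $SO_3(\mathbb C)$, so it fixes the vanishing cycle. By the Picard–Lefschetz formula, the monodromy on the $\chi$-part is trivial, and $P$ is holomorphic. This proves (b) for these components.

**Step 4: immersion in the first four rows.** Differentiation under the integral gives $\partial_{u_i}[\omega]=\partial_{u_d}[\varphi_i\omega]$. At $u'=0$, $u_d=1$, homogeneity then gives
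$$\partial_{u_i}P=\frac{1+\operatorname{wt}\varphi_i}{d}\,[\varphi_i\omega].$$
These vectors form a basis by Step 2. This proves (a).

**Step 5: $G_{30}$ along $u_2=0$.** Let $u^*$ be the point $u'=0$, $u_{30}=1$. The fibre $X_{u^*}$ is a union of two $E_8$ Milnor fibres,
$$M_1=\{y=0,\ z^2=t^3+x^5+1\},\qquad M_2=\{x=0,\ z^2=t^3+y^5+1\}.$$
Let $M_i^\circ$ be the complement of their common curve. The family is smooth along $M_i^\circ$. So compact cycles there extend to all fibres over a neighbourhood of $u^*$, with holomorphic periods. The restriction $H^2(M_i)_\chi\to H^2(M_i^\circ)_\chi$ is injective, because the removed curve is irreducible and its class is $\sigma$-invariant.

On $M_1^\circ$, the argument of Step 4 shows that $\partial_{u_{30}}[\omega]$ and $\partial_{u_{20}}[\omega]$ at $u^*$ are nonzero multiples of $[dx\wedge dt/z]$ and $[t\,dx\wedge dt/z]$. These are independent.

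Near $M_2^\circ$ we have
$$\omega=-(u_{12}+u_2t)\,y^{-2}dy\wedge dt/z.$$
So at $u^*$ the derivatives in $u_{30},u_{20}$ vanish on $M_2^\circ$. Those in $u_{12},u_2$ are $-[t^ky^{-2}dy\wedge dt/z]$ for $k=0,1$.

On $z^2=t^3+y^5+s$, exactness of $d(y^{-1}t^kz\,dt)$ gives
$$[t^ky^{-2}z\,dy\wedge dt]=\tfrac52\,[t^ky^3dy\wedge dt/z].$$
The right side has weight $19+10k$. Differentiating at $s=1$ gives
$$[t^ky^{-2}dy\wedge dt/z]=\tfrac{19+10k}{6}\,[t^ky^3dy\wedge dt/z].$$
These two classes are independent in $H^2(M_2)_\chi$.

Consequently, two cycles from $M_1^\circ$ and two from $M_2^\circ$ give four periods whose Jacobian at $u^*$ is block triangular and invertible. Since the $\chi$-part has dimension 4, these periods are linear coordinates of $P$. So $P$ is a holomorphic immersion near $u^*$, which proves (a).

The smooth points of $D$ on $\{u_2=0\}$ form a connected set. Hence the local monodromy is trivial along all of it, and $P$ extends across all of it by Hartogs' theorem. This completes (b).

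**Step 6: the group.** By Lemma 1, $P$ inverts the quotient map of a reflection group whose degrees are the weights of the parameters. Its discriminant is irreducible and none of its degrees is 1, so the group is irreducible. In the Shephard–Todd list, the only irreducible groups with these degrees are those in the table. ∎

## 4. Proof of Theorem A

### 4.1 Existence

The ADE groups are covered by [Br, Lo]. After Theorem B, two classes of groups remain. The constructions for them are essentially known [Go, GB, Sl].

**The groups $G_{25},G_{26},G_{28},G_{31},G_{32}$.** Take respectively
$$(E_k,e)=(E_6,3),\ (E_7,3),\ (E_6,2),\ (E_8,4),\ (E_8,3).$$
In the $E_k$ family, set $u_i=0$ whenever $e\nmid d_i$. Then $\mu_e\subset\mathbb C^*$ acts on each fibre. Each $e$ is a regular number, so the general fibre is smooth.

The generator $\zeta$ of $\mu_e$ acts on $H^2$ by monodromy along a path in a $\mathbb C^*$-orbit. It therefore acts as an element $w\in W(E_k)$, and $wP(u)=\zeta P(u)$. So $w$ is regular. By Springer's theorem [Sp, Theorem 4.2], its centralizer acts on the $\zeta$-eigenspace as a reflection group. The basic invariants of this group are the restrictions of those of $W(E_k)$ whose degrees are divisible by $e$. This gives the five groups.

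**The groups $G(m,p,n)$ with $m\ge2$.** Take
$$t^{m/p}y=u_n,\qquad z_1z_2=t^{m(n-1)}+u_1t^{m(n-2)}+\dots+u_{n-1}+y^p,$$
with symmetry $(t,y)\mapsto(\zeta t,\zeta^{-m/p}y)$, $\zeta=e^{2\pi i/m}$, and $\omega=dt\wedge dz_1/z_1$. For $u_n\ne0$ this is the conic bundle
$$z_1z_2=t^{-m}\prod_{j=1}^n(t^m-t_j^m)$$
over $\mathbb C^*$. The general fibre has Euler characteristic $mn$. The action is free, and it is trivial on $H^0$ and $H^1$. So $\dim H^2_\chi=n$.

The sphere over an arc from $t_j$ to $\zeta t_j$ has period $\pm2\pi i(\zeta-1)t_j$. Up to constants, the parameters are the first $n-1$ elementary symmetric functions of the $t_j^m$, together with $(t_1\cdots t_n)^{m/p}$. These are the basic invariants of $G(m,p,n)$.

### 4.2 Non-existence

Let $W$ be $G_{24}$ or $G_{27}$, with degrees $(4,6,14)$ or $(6,12,30)$. We use four standard facts.

- The reflections have order 2 and are all conjugate, so the discriminant is irreducible.
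- $W$ is defined over $\mathbb Q(\sqrt{-7})$, respectively $\mathbb Q(\sqrt{-3},\sqrt5)$. The roots of unity in this field form the centre $Z(W)=\mu_2$, respectively $\mu_6$.
- Both groups have parabolic subgroups $A_2$ and $B_2$. The group $G_{27}$ also has $I_2(5)$.
- The image of $W$ in $PGL_3(\mathbb C)$ is a maximal finite subgroup. So the normalizer of $W$ is $\mathbb C^*W$.

Suppose that $W$ has a Brieskorn family. Let $\mathcal U=\{u_1u_2u_3\ne0\}$, and let $C$ be the discriminant curve in the two-dimensional torus $\mathcal U/\mathbb C^*$. The *logarithmic Gauss map* of a curve in a torus sends a point to its tangent line, translated to the identity.

**Lemma 2.** *Either $C$ is a translate of a subtorus, or its logarithmic Gauss map is birational onto $\mathbb P^1$.*

*Proof.* This is an application of the Horn–Kapranov uniformization [Ka]. Index the monomials of the equations by a set $S$. To the monomial $x^a$ of $F_j$ attach $\alpha_s=(a,e_j)$. This is a character of the torus $\mathbb T$ that rescales variables and equations.

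As functions of all the coefficients $b\in(\mathbb C^*)^S$, the periods satisfy the $A$-hypergeometric system of the configuration $\{\alpha_s\}$ [GKZ]. This system is nonsingular outside the proper closed set $\bigcup_\tau\nabla_\tau$ [Ad]. Here $\tau\subset S$ runs over the faces of the configuration, and
$$\nabla_\tau=\Big\{b:\ \sum_{s\in\tau}b_sy^{\alpha_s}\alpha_s=0\text{ for some }y\in\mathbb T\Big\}.$$
By condition 1, the slice $\mathcal U$ meets every $\mathbb T$-orbit, so it is not contained in this closed set. No branch of $\pi^{-1}$ is holomorphic at a point of the discriminant. Hence the general point of the discriminant lies in one $\nabla_\tau$.

Let $K=\{k\in\mathbb C^S:\sum k_s\alpha_s=0\}$ and $K_\tau=K\cap\mathbb C^\tau$. Note that $\sum k_s=0$ on $K$. By condition 1, the $\alpha_s$ belonging to constant coefficients are linearly independent. By quasi-homogeneity, $K$ therefore injects into $\{k\in\mathbb C^3:\sum d_ik_i=0\}$.

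For $b\in\nabla_\tau$, the vector $k=(b_sy^{\alpha_s})_{s\in\tau}$ lies in $K_\tau$, and
$$b^\nu=k^\nu\qquad\text{for all }\nu\in K_\tau\cap\mathbb Z^S.$$
The right side depends only on $[k]\in\mathbb P(K_\tau)$. If $\dim K_\tau=1$, it is constant, and $C$ is a translate of a subtorus.

Otherwise $K_\tau=K$ has dimension 2. Then, up to translation,
$$\mathcal U/\mathbb C^*\longrightarrow\operatorname{Hom}(K\cap\mathbb Z^S,\mathbb C^*)$$
is an isogeny. The image $C'$ of $C$ is parametrized by $[k]\mapsto(\nu\mapsto k^\nu)$. Since $\sum k_s\,d\log k_s=0$, the logarithmic conormal line of $C'$ at this point is $[k]$. So the Gauss map of $C'$ is birational.

Finally, $C\to C'$ is birational unless a nontrivial element of the kernel preserves $C$. Such an element comes from a diagonal automorphism of $V/W$ preserving the discriminant. Since $V\to V/W$ is the universal cover branched to order two along the discriminant, this automorphism lifts to $V$. The lift commutes with scalars, so it is linear, and it normalizes $W$. It therefore lies in $\mathbb C^*W$, and the element is trivial. ∎

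Now let $v\in V$ have a stabilizer $W_v$ of rank 2. The line $\mathbb Cv$ is defined over the field of $W$, so the stabilizer of this line is $W_v\times Z(W)$. This has two consequences.

First, near $[v]$ the surface $\mathbb P(V)/W$ is smooth, and its discriminant curve is that of $W_v$. This curve is a cusp for $A_2$, two smooth tangent branches for $B_2$, and a branch with local ring $\mathbb C\{s^2,s^5\}$ for $I_2(5)$.

Second, suppose $[v]$ is the coordinate vertex where only $u_i$ is nonzero. Then $e^{2\pi i/d_i}v\in Wv$, so $d_i$ divides $|Z(W)|$. For $G_{24}$ this never happens. For $G_{27}$ it can happen only at the vertex of degree 6.

A translate of a subtorus is smooth and has only two places outside the torus. The $A_2$ and $B_2$ points would give three such places. So by Lemma 2, the Gauss map is an isomorphism from the normalization of $\bar C$ to $\mathbb P^1$.

Suppose $[v]$ is not a vertex. After renumbering, $u_1u_2\ne0$ at $v$. The slice $u_1=\text{const}$ is then a local chart. On a branch with parameter $s$, the Gauss map is
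$$[\dot u_2/u_2:\dot u_3/u_3].$$

- **Type $B_2$.** If $u_3(v)\neq0$, the two tangent branches have the same image. If $u_3(v)=0$, both have image $[0:1]$. Either case contradicts injectivity.
- **Type $I_2(5)$.** If $u_3(v)\ne0$, then $\log u_2$ and $\log u_3$ have no terms in $s$ or $s^3$, and at least one has a term in $s^2$. If $u_3(v)=0$, then $s\dot u_2/u_2=O(s^2)$, while $s\dot u_3/u_3$ is a unit. In either case the Gauss map is ramified, a contradiction.

So all $B_2$ and $I_2(5)$ points are vertices. This requires one available vertex for $G_{24}$ and two for $G_{27}$, which is impossible. ∎

## 5. K3 surfaces and the proof of Theorem C

### 5.1 Nagano's families

In the $G_{34}$ row, put $(x_1,y_1,z_1)=(x^3,x^4y,x^6z)$. This identifies $X_u/\sigma$ birationally with
$$z_1^2=y_1^3+(x_1^5+u_{12}x_1^4+u_{24}x_1^3)y_1+u_6x_1^7+u_{18}x_1^6+u_{30}x_1^5+u_{42}x_1^4.\tag{5.1}$$
This is Nagano's family $\mathfrak F_0$, with $a_0=1$ and $a_k=u_{3k}$. Its K3 form $dx_1\wedge dy_1/z_1=3\,dx\wedge dy/z$ has weight $-3$.

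This gives the principle Nagano asked for. The invariant cohomology of $X_u$ carries the K3 periods, of weight $-3$. The $\chi$-part is definite and carries the reflection representation, whose periods have weight 1. The ratio of the weights accounts for his factor $\kappa_0=3$.

The same substitution turns the $G_{33}$ row into his family $\mathfrak F_1$, with K3 form of weight $-1$. In the $G_{31}$ family of §4.1, put $x=s^2$ and $(x_1,y_1,z_1)=(s^4,s^6y,s^9z)$. This gives his family $\mathfrak F_2$, with K3 form of weight $-2$. These are his factors $\kappa_1=1$ and $\kappa_2=2$.

From now on $W=G_{34}$. We use the following result [Na, Theorems 3.2 and 5.1].

**Nagano's period theorem.** *Let $B^\circ=\mathbb C^6\setminus\{u_{24}=u_{30}=u_{42}=0\}$. The K3 surfaces (5.1) are polarized by the lattice $U\oplus E_7(-1)\oplus E_6(-1)$ spanned by the zero section and the components of the fibres at $0$ and $\infty$. Its orthogonal complement is $L$. The inverse period map $u:\mathcal A^\circ\to B^\circ$ is the quotient by $G$, and $u(\lambda^{-3}\xi)=\lambda\cdot u(\xi)$.*

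Nagano phrases this using the stable orthogonal group. Its product with $\{\pm1\}$ is $G$, and his six generators have even weight.

### 5.2 The Borcherds products

Let $M=L\cap3L^\vee$, with the form $\frac13(\ ,\ )$. This is an even lattice of signature $(2,5)$. If $\alpha$ generates $A_1(-1)$, then
$$M^\vee=L\cup(L+\alpha/2),\qquad M^\vee/M=E\oplus\mathbb Z/2.$$
The discriminant quadratic form sends $(\gamma,j)$ to $Q(\gamma)/3+j/4$ modulo 1, where $j\in\{0,1\}$.

Put $\zeta=e^{2\pi i/3}$. The space $E$ is the sum of two hyperbolic planes and two lines on which $Q(x)=-x^2$. Hence
$$\sum_{\gamma\in E}\zeta^{\pm Q(\gamma)}=-27.$$
It follows that there are $(729+27)/3=252$ vectors $r$ with $Q(r)=-1$. Fix one of them.

Let $q=e^{2\pi i\tau}$ and $\vartheta_j=\sum_{n\equiv j\,(6)}q^{n^2/12}$. Define two $\mathbb C^2$-valued functions,
$$f=\frac{3\,(\vartheta_1,\,-\vartheta_2)}{\eta(\tau)\eta(3\tau)^3},\qquad g=\frac{(\vartheta_1-\vartheta_3,\ \vartheta_0-\vartheta_2)}{\eta(\tau)\eta(\tau/3)^3},$$
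and two operators on such functions,
$$\phi|T=\begin{pmatrix}1&0\\0&-i\end{pmatrix}\phi(\tau+1),\qquad\phi|S=\frac{(\tau/i)^{3/2}}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\phi(-1/\tau).$$
Let $\mathbf 1_r$ be the indicator function of $\{\pm r\}\subset E$, and put $c(\gamma)=\zeta^{(\gamma,r)}+\zeta^{-(\gamma,r)}$. Set
$$F_\gamma=\mathbf 1_r(\gamma)\,f+\frac{c(\gamma)}3\sum_{k=-1}^{1}\zeta^{-kQ(\gamma)}\,g|T^k\qquad(\gamma\in E).\tag{5.2}$$
The two components of $F_\gamma$ are indexed by $j=0,1$.

**Lemma 3.** *$F$ is a weakly holomorphic modular form of weight $-3/2$ for the Weil representation of $M$.*

*Proof.* The required transformation laws are
$$F_\gamma|T=\zeta^{Q(\gamma)}F_\gamma,\qquad F|S=\widehat F,\qquad\text{where }\ \widehat F_\gamma=\frac1{27}\sum_{\delta\in E}\zeta^{-(\gamma,\delta)}F_\delta.$$
The $q$-expansions give $f|T=\zeta^{-1}f$ and $g|T^3=g$. This proves the first law.

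Poisson summation gives
$$\vartheta_1(-1/\tau)=\sqrt{\tau/6i}\,(\vartheta_0+\vartheta_1-\vartheta_2-\vartheta_3),$$
$$\vartheta_2(-1/\tau)=\sqrt{\tau/6i}\,(\vartheta_0-\vartheta_1-\vartheta_2+\vartheta_3).$$
Together with the transformation of $\eta$, this gives $f|S=9g$. Since $S^2=1$, also $g|S=f/9$.

Next, $(ST)^3=-1$. Indeed, the matrix parts contribute $e^{-2\pi i/8}$. The scalar parts contribute $e^{-6\pi i/8}$, as one sees by applying them to $\eta^{-3}$. Hence $STS=-T^{-1}ST^{-1}$, which gives
$$g|T^k|S=-\zeta^k\,g|T^{-k}\qquad(k=\pm1).$$

On $E$ we have $\widehat{\mathbf 1_r}=c/27$ and $\hat c=27\cdot\mathbf 1_r$. Completing the square in the Gauss sum gives
$$\widehat{c\,\zeta^{-kQ}}=-\zeta^{-k}c\,\zeta^{kQ}\qquad(k=\pm1).$$
Therefore both $F|S$ and $\widehat F$ equal
$$9\cdot\mathbf 1_r\,g+\frac c{27}f-\frac c3\sum_{k=\pm1}\zeta^{k-kQ}\,g|T^{-k}.\qquad∎$$

The leading terms are
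$$f=\big(3q^{-1/3}+O(q^{2/3}),\ -3q^{-1/12}+O(q^{11/12})\big),$$
$$g=\big(1+O(q^{1/3}),\ q^{-1/12}+O(q^{1/4})\big).$$
So the coefficients of $F$ with nonpositive exponent are integers, and $F_{0,0}$ has constant term 2. The principal part consists of $3q^{-1/3}$ in the components $(\pm r,0)$ and multiples of $q^{-1/12}$ in components $(\gamma,1)$.

Borcherds' theorem [Bo, Theorem 13.3] attaches to $F$ a meromorphic function $\Psi_r$ on $\mathcal A$. It is automorphic, with a character, for the stabilizer of $F$, which contains $\Gamma$. Its weight is half the constant term of $F_{0,0}$, and its divisor is given by the principal part.

The terms $q^{-1/12}$ correspond to halves of special roots. Therefore $\Psi_r$ has weight 1 and is holomorphic on $\mathcal A^\circ$. Its zeros there have order 3 and lie exactly on the hyperplanes $\delta^\perp$, where $\delta$ is an ordinary root with class $\pm r$ in $E$.

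### 5.3 Proof of Theorem C

**Ramification of $u$.** A nontrivial element of $G$ fixing a divisor of $\mathcal A$ pointwise is the reflection in a primitive vector $v$ with $v^2<0$. Write $(v,L)=e\mathbb Z$. Then $e\mid6$ and $-v^2\in\{e,2e\}$.

The elements of order $2,3,6$ in $L^\vee/L$ have squares $-\frac12,-\frac23,-\frac76$ modulo 2. So $v$ is an ordinary root, a special root, or a *long root*, meaning $v^2=-6$ and $e=3$. Long roots lie in $M$, so their reflections $x\mapsto x+\frac13(x,v)v$ lie in $\Gamma$.

At a general point of $\{\Delta=0\}$, the surface (5.1) has a node with $x_1\ne0$. Its exceptional curve gives a root of $L$ orthogonal to the period. This root is ordinary, since the period lies in $\mathcal A^\circ$. By Eichler's criterion [GHS, Proposition 3.3], the ordinary roots form one $G$-orbit. Hence $u^{-1}\{\Delta=0\}$ is exactly the union of their hyperplanes, and $u$ has ramification index 2 there.

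**The cover.** Let $V^\circ=\pi^{-1}(B^\circ)$; its complement in $V$ has codimension 3. Let $Y$ be a connected component of the normalization of $\mathcal A^\circ\times_{B^\circ}V^\circ$, with projections
$$p:Y\to\mathcal A^\circ,\qquad\theta:Y\to V^\circ.$$
Let $H\subset G\times W$ be the stabilizer of $Y$. It surjects onto both factors, because $\mathcal A^\circ$ and $V^\circ$ are connected. Put $N=H\cap W$ and $\Gamma'=H\cap G$. Then
$$Y/N=\mathcal A^\circ,\qquad Y/\Gamma'=V^\circ,\qquad G/\Gamma'\cong W/N.$$
The group $\mathbb C^*$ acts on $Y$ by $(\xi,v)\mapsto(\lambda^{-3}\xi,\lambda v)$. A function on $Y$ has *weight* $k/3$ if it is homogeneous of degree $k$ for this action.

Both $u$ and $\pi$ have index 2 along $\Delta=0$, and $\pi$ has no other branch divisor. So $p$ is unramified in codimension one, and hence étale by purity. Also $\theta$ is unramified at general points over $\Delta=0$. Thus a nontrivial element of $\Gamma'$ fixing a divisor of $Y$ pointwise is a long reflection.

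These elements generate $\Gamma'$. Indeed, the quotient of $Y$ by the subgroup they generate is a connected cover of $V^\circ$, unramified outside a closed analytic set of codimension at least two. The complement of such a set in $V^\circ$ is simply connected. In particular, $\Gamma'\subset\Gamma$.

**The products are cubes.** A long reflection multiplies $\Psi_r$ by a constant. The constant is 1, because $\Psi_r$ does not vanish identically on the mirror of that reflection. So $\Psi_r\circ p$ is $\Gamma'$-invariant and descends to $V^\circ$.

By Hartogs' theorem it extends to $V$. It is homogeneous of degree 3, so it is a cubic form. Every component of its zero divisor is a mirror of $W$ and has multiplicity 3. Hence
$$\Psi_r\circ p=\ell_r(\theta)^3$$
for a linear equation $\ell_r$ of a mirror.

Different pairs $\pm r$ give zero divisors with no common component, so they give different mirrors. There are 126 pairs and 126 mirrors. This proves statement 3.

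**The groups.** An element of $W$ that preserves every mirror commutes with every reflection, so it lies in $Z(W)=\mu_6$. Since $N$ fixes every $\ell_r^3$, we get $N\subset\mu_3$.

The $\mathbb C^*$-action with $\lambda=e^{2\pi i/6}$ shows that $(-1,\lambda)\in H$. Squaring gives $N=\mu_3$. So $p$ has degree 3.

Now let $\gamma\in\Gamma$, and choose $(\gamma,w)\in H$. Since $\gamma$ multiplies each $\Psi_r$ by a constant, $w\in\mu_6$. Hence $\gamma$ or $-\gamma$ lies in $\Gamma'$. But $\Gamma'\subset\Gamma$ and $-1\notin\Gamma$, so $\gamma\in\Gamma'$.

Therefore $\Gamma=\Gamma'$ and $Y/\Gamma=V^\circ$. Hartogs' theorem gives statement 1. Statement 2 follows from $u\circ p=\pi\circ\theta$ and $G/\Gamma'\cong W/N$. ∎

**Corollary.** *For any fixed $r$, Nagano's algebra $\mathbb C[a_2,a_4,a_6,a_8,a_{10},a_{14}]$ is freely generated by the six traces*
$$\sum_{\gamma\in\Gamma\backslash G}(\Psi_r\circ\gamma)^k,\qquad k=2,4,6,8,10,14.$$

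*Proof.* By Theorem C, the trace equals $\frac13\sum_{w\in W}(\ell_r\circ w)^{3k}$. Up to a nonzero constant, this is the power sum of degree $3k$ over the 756 minimal vectors of the Coxeter–Todd lattice. These six power sums are basic invariants of $G_{34}$ [CS, Theorem 10]. ∎

## References

[Ad] A. Adolphson, Hypergeometric functions and rings generated by monomials, *Duke Math. J.* 73 (1994).

[AL] A. Arsie, P. Lorenzoni, Superpotentials for F-manifolds and bi-flat F-structures on the orbit spaces of reflection groups, arXiv:2611.29736.

[Ar] V. I. Arnold, *Arnold's Problems*, Springer, 2004.

[Bo] R. Borcherds, Automorphic forms with singularities on Grassmannians, *Invent. Math.* 132 (1998).

[Br] E. Brieskorn, Singular elements of semi-simple algebraic groups, *Actes ICM Nice 1970*, vol. 2.

[CS] J. Conway, N. Sloane, The Coxeter–Todd lattice, the Mitchell group, and related sphere packings, *Math. Proc. Cambridge Philos. Soc.* 93 (1983).

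[El] N. Elkies, K3 surfaces and elliptic fibrations in number theory, lecture at Banff workshop 18w5190, 2018.

[GB] V. Goryunov, C. Baines, Cyclically equivariant function singularities and unitary reflection groups $G(2m,2,n)$, $G_9$, $G_{31}$, *St. Petersburg Math. J.* 11 (2000).

[GHS] V. Gritsenko, K. Hulek, G. Sankaran, Abelianisation of orthogonal groups and the fundamental group of modular varieties, *J. Algebra* 322 (2009).

[GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, Generalized Euler integrals and $A$-hypergeometric functions, *Adv. Math.* 84 (1990).

[Go] V. Goryunov, Unitary reflection groups associated with singularities of functions with cyclic symmetry, *Russian Math. Surveys* 54 (1999).

[Ka] M. Kapranov, A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map, *Math. Ann.* 290 (1991).

[Lo] E. Looijenga, A period mapping for certain semi-universal deformations, *Compositio Math.* 30 (1975).

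[LT] G. Lehrer, D. Taylor, *Unitary Reflection Groups*, Cambridge, 2009.

[Na] A. Nagano, Sequence of families of lattice polarized K3 surfaces, modular forms and degrees of complex reflection groups, arXiv:2108.08168.

[Ni] V. Nikulin, Finite automorphism groups of Kähler K3 surfaces, *Trans. Moscow Math. Soc.* 38 (1980).

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[Se1] J. Sekiguchi, Simple singularity of type $E_7$ and the complex reflection group ST34, arXiv:2311.16629.

[Se2] J. Sekiguchi, The construction problem of algebraic potentials and reflection groups, arXiv:2312.15888.

[Sh] O. Shcherbak, Wavefronts and reflection groups, *Russian Math. Surveys* 43 (1988).

[Sl] P. Slodowy, Simple singularities and complex reflections, in *New Developments in Singularity Theory*, Kluwer, 2001.

[Sp] T. Springer, Regular elements of finite reflection groups, *Invent. Math.* 25 (1974).

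[St] J. Steenbrink, Intersection form for quasi-homogeneous singularities, *Compositio Math.* 34 (1977).

[WW] H. Wang, B. Williams, Modular forms with poles on hyperplane arrangements, arXiv:2112.06524.
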